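\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\JL}{\operatorname{JL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pr}{\operatorname{pr}}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

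\begin{document}

\title{On the characters of generalized Steinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generalized Steinberg representations of $p$-adic general linear groups from their cuspidal support
by a character identity, which is an average over polynomials with coefficients in a division algebra.
The identity holds for all $p$, does not involve types, and its constant is given by a Rankin--Selberg conductor.
For a family of wildly ramified parameters, the same method shows that the character at a uniformizer
is proportional to the trace of a Frobenius element.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ whose residue field has $q$ elements.
The square-integrable representations of the general linear groups over $F$ are the generalized Steinberg
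representations $\delta(\tau,r)$, where $\tau$ is unitary cuspidal and $r\ge1$ \cite{Zel}.
If $D$ is a central division algebra of degree $n$ over $F$, the Jacquet--Langlands correspondence $\JL$ \cite{DKV,Rog83}
matches those of $\GL_n(F)$ with the set $\widehat{D^*}$ of irreducible unitary representations of $D^*$.
Fix $k\ge1$ and a central division algebra $D'$ of degree $N=kn$. We obtain a map
\[
\widehat{D^*}\rightarrow\widehat{D'^*},\ \ \pi\mapsto\pi^{[k]},\qquad\text{where }\ \JL(\pi)=\delta(\tau,r),\ \ \JL(\pi^{[k]})=\delta(\tau,kr).
\]
Both $\pi$ and $\pi^{[k]}$ are finite-dimensional, but the definition says little about how their characters
$\chi_\pi$ and $\chi_{\pi^{[k]}}$ are related.
Prasad asked how the character of a generalized Steinberg representation remembers its cuspidal support \cite[Remark 2]{Pra}.

The existing results in this direction go through the theory of types \cite{BK}.
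In terms of types, the Jacquet--Langlands correspondence is described up to unramified twist by S\'echerre--Stevens and Dotto \cite{SS,Dot}.
Broussous and Broussous--Schneider computed elliptic character values of $\delta(\tau,r)$ from its simple type \cite{Bro,BS}.
For finite general linear groups see Silberger--Zink \cite{SZ}.
As far as we know, no general formula relates the two characters to each other.

Our starting point is the paper \cite{Lap}, in which Lapid reads off Rankin--Selberg conductors from the characters of $D^*$
without appealing to types. Write $d_\pi$ for the dimension of $\pi$, $r=r(\pi)$ for the integer above,
$t=t(\pi)$ for the number of unramified characters fixing $\pi$ under twisting, and $f(\pi\times\pi^\vee)$ for the
Rankin--Selberg conductor of $\JL(\pi)$ and its contragredient. Put
\[
\sw(\pi)=f(\pi\times\pi^\vee)+rt-n^2.
\]
(If $\sigma$ is the Langlands parameter of $\tau$, this is $r^2$ times the Swan conductor of $\sigma\otimes\sigma^\vee$.)
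The dimension formula of \cite[\S4 and Lemma 2]{Lap} can be written as
\begin{equation} \label{eq: dim}
q^{\sw(\pi)/2}=\frac{d_\pi}t\cdot\frac{q^{rt/2}-q^{-rt/2}}{q^{n/2}-q^{-n/2}}.
\end{equation}
We will show that this number governs a linear relation between $\chi_\pi$ and $\chi_{\pi^{[k]}}$.

Denote by $v$ the normalized valuation of a division algebra, and by $P_x$ the reduced characteristic polynomial of $x\in D'$.
For a monic polynomial
\[
Q=X^k+X^{k-1}a_{k-1}+\dots+a_0\in D[X]
\]
set $a(Q)=(-1)^ka_0$ and $P_Q=\Nrd Q$. Thus $P_Q$, like $P_x$, is a monic polynomial of degree $N$ over $F$.
For $j\in\Z$ consider the compact set
\[
\QQ_{k,j}=\{Q:\ v(a_0)=j\text{ and }v(a_i)\ge j(k-i)/k\text{ for all }i\}.
\]
For instance, $\QQ_{k,1}$ consists of the Eisenstein polynomials over $D$.
We write $\Av$ for the average with respect to Haar measure, or with respect to the measure that it induces on a fiber.

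\begin{theorem} \label{thm: main}
Let $\pi\in\widehat{D^*}$ and $\Pi=\pi^{[k]}$.
\begin{enumerate}
\item Let $j$ be a multiple of $t$ such that $j/t$ is prime to $k$, for example $j=t$.
Then for every continuous function $\phi$ on the monic polynomials of degree $N$,
\begin{equation} \label{eq: main}
\Av_{x\in D',\ v(x)=j}\chi_\Pi(x)\phi(P_x)=q^{\frac{k-1}2\sw(\pi)+\frac n2(\gcd(j,k)-1)}\Av_{Q\in\QQ_{k,j}}\chi_\pi(a(Q))\phi(P_Q).
\end{equation}
\item Let $j$ be prime to $k$. For every regular $x\in D'$ and every $a\in D$ of valuation $j$,
\begin{align}
\label{eq: point}
\chi_\Pi(x)&=q^{\frac{k-1}2\sw(\pi)}\Av_{Q:\ P_Q=P_x}\chi_\pi(a(Q)),\\
\label{eq: inv}
\chi_\pi(a)&=q^{\frac{k-1}2\sw(\pi)}\Av_{Q\in\QQ_{k,j}:\ a(Q)=a}\chi_\Pi(P_Q).
\end{align}
In \eqref{eq: inv} we view $\chi_\Pi$ as a function of the reduced characteristic polynomial.
\end{enumerate}
\end{theorem}

There is no restriction on $p$, $n$, $k$ or $\pi$, and there are no signs or rectifying characters.
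Although the theorem concerns only certain valuations, it determines all the values of $\chi_\Pi$ (Remark \ref{rem: all}).
For example, if $n=k=2$, the value of $\chi_\Pi$ at a root of an Eisenstein quartic $P$ is $q^{\sw(\pi)/2}$ times the average
of $\chi_\pi(a)$ over the pairs of quaternions $(a,b)$ with
\[
P=X^4-\Trd(b)X^3+(\Trd a+\Nrd b)X^2-\Trd(a\bar b)X+\Nrd a.
\]

The theorem also gives another meaning to the conductor.
Take $j=1$ and consider the averaging operator in \eqref{eq: point}, whose definition involves no representation theory.
Its singular vectors are the irreducible characters, and its singular values are the numbers $q^{-(k-1)\sw(\pi)/2}$.
The kernel of its adjoint detects the invariant $r$ (Corollary \ref{cor: r}).

One may ask what happens when $k$ is highly divisible.
Suppose that $r=t=1$ and let $\sigma$ be the Langlands parameter of $\JL(\pi)$.
Let $w\in W_F$ be a Frobenius element and let $L$ be a sufficiently large finite extension of $F$ fixed by $w$, of degree $kn$.
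Embed $L$ in $D'$ and let $x$ be a uniformizer of $L$. Is it true that
\begin{equation} \label{eq: rec}
\chi_{\pi^{[k]}}(x)=C\tr\sigma(w),
\end{equation}
with a constant $C\ne0$ depending only on $\pi$ and $k$?
For $n=1$ this is Neukirch's description of the reciprocity map \cite{Neu}.
We have not been able to prove \eqref{eq: rec} in general. We prove it for the following wildly ramified parameters.

\begin{theorem} \label{thm: rec}
Let $K/F$ be a totally ramified cyclic extension of degree $n>1$, let $\theta$ generate its Galois group, and let $\mathfrak a$
be the ideal generated by the elements $\theta(y)-y$, $y\in\OO_K$.
Let $\xi$ be a unitary character of $K^*$ such that $\eta=(\xi\circ\theta)\xi^{-1}$ is $\theta$-invariant,
trivial on $1+\mathfrak a$, and of order $n$ on $\OO_K^*$.
Let $\pi\in\widehat{D^*}$ correspond to $\sigma=\Ind_{W_K}^{W_F}\xi$.
Then for each $k$ there is $C\ne0$ with the following property.
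The relation \eqref{eq: rec} holds whenever $L/F$ is totally ramified of degree $kn$, the inertia group of $L$ acts in $\sigma$ by scalars,
$x$ is a uniformizer of $L$, and $w\in W_L$ corresponds to $x$ by class field theory.
\end{theorem}

Every primitive representation of $W_F$ of dimension $p$ has this form after a tame base change (Remark \ref{rem: prim}).

To prove these results we integrate characters of $\GL_k(D)$ over companion matrices, that is, over an analogue of Steinberg's cross-section \cite{Ste}.
When the constant term is small, the integral over all integral polynomials is controlled by a single Jacquet module.
The same integral can be split according to Newton polygons, using Casselman's theorem on characters \cite{Cas77}.
This splitting is in the spirit of Clozel's compact traces \cite{Clo90} and of the Harder--Narasimhan recursion \cite{HN}.
Comparing the two descriptions gives a vanishing result (\S\ref{sec: van}) and an exact evaluation for Speh representations (\S\ref{sec: speh}).
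The theorems are deduced in \S\ref{sec: transfer} and \S\ref{sec: frob}.
The measure used in \S\ref{sec: frob} is related to the Gelfand--Graev formula for the characters of $\operatorname{SL}_2$ \cite{GGP}.

In \S\ref{sec: poly} and \S\ref{sec: van} we treat two cases together:
\begin{enumerate}
\item[(A)] $D$ is a central division algebra of degree $n$ over $F$, and $\theta=1$;
\item[(B)] $D$ is a totally ramified cyclic extension of $F$ of degree $n$, and $\theta$ generates its Galois group.
\end{enumerate}
Case (B) is needed only for Theorem \ref{thm: rec}. Let $m$ be the order of $\theta$.
Let $\OO$ be the ring of integers of $D$ and $q_D$ the size of its residue field, so that $q_D=q^n$ in case (A).
Additive Haar measures give $\OO$ volume one. The absolute value $\abs{\cdot}$ of $F$ is extended to $D$ and to $\bar F$.
Fix a uniformizer $\varpi$ of $F$; in both cases $v(\varpi)=n$.
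We write $G_k=\GL_k(D)$ and denote central characters by $\omega$.

\section{Companion matrices} \label{sec: poly}

Let $R$ be the ring of polynomials $\sum X^ia_i$ over $D$ with the rule $aX=X\theta(a)$. The element $X^m$ is central in $R$.
We define $a(Q)$ and $\QQ_{k,j}$ as in the introduction, and call the elements of the sets $\QQ_{k,j}$ \emph{pure}.
Note that $a(Q_1Q_2)=a(Q_1)a(Q_2)$.

Let $Q\in R$ be monic of degree $k$. The powers $1,X,\dots,X^{k-1}$ form a basis $e_1,\dots,e_k$ of the right $D$-vector space $R/QR$.
In this basis, right multiplication by $X$ is the semilinear map $\varphi_Q=C_Q\theta$, where $C_Q$ is the companion matrix:
\[
C_Qe_i=e_{i+1}\ \ (i<k),\qquad C_Qe_k=-\sum_{i=0}^{k-1}e_{i+1}a_i.
\]
Let $P_Q$ be the reduced characteristic polynomial of the linear map $\varphi_Q^m$.
It has coefficients in $F$, and it equals $\Nrd Q$ in case (A).
By the \emph{roots of $Q$} we mean the roots of $P_Q(X^m)$ in $\bar F$.
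The geometric mean of their absolute values is $\abs{a_0}^{1/k}$.

\begin{lemma} \label{lem: fact}
Let $Q$ be monic of degree $k$.
\begin{enumerate}
\item Let $c>0$. All roots of $Q$ have absolute value at most $c$ if and only if $\abs{a_i}\le c^{k-i}$ for all $i$.
In particular, if $a_0\ne0$, then $Q$ is pure if and only if all its roots have the same absolute value.
\item Suppose that $P_Q=P_1P_2$ with $P_1,P_2$ monic and coprime over $F$.
There is a unique factorization $Q=Q_1Q_2$ into monic polynomials with $P_{Q_i}=P_i$.
The map $\varphi_Q$ is conjugate to $\varphi_{Q_1}\oplus\varphi_{Q_2}$.
\item Up to sign, the Jacobian over $F$ of the multiplication map $(Q_1,Q_2)\mapsto Q_1Q_2$ is the determinant of right multiplication by $Q_2$ on $R/Q_1R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss norm $\|\sum X^ib_i\|_c=\max\abs{b_i}c^i$ is multiplicative on $R$.
We also use it on $R/QR$, identified with the polynomials of degree less than $k$.
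The inequalities in the first part say that $\|Q\|_c=c^k$. If they hold, $\varphi_Q$ has operator norm at most $c$, which bounds the roots.
Conversely, $P_Q(X^m)$ annihilates $R/QR$, so $P_Q(X^m)=QQ^*$ with $Q^*$ monic.
If the roots are bounded by $c$, then $\|QQ^*\|_c=c^{\deg QQ^*}$.
As every monic polynomial of degree $i$ has norm at least $c^i$, we get $\|Q\|_c=c^k$.

The right ideals of $R$ are principal. Hence the factorizations $Q=Q_1Q_2$ correspond bijectively to the submodules of $R/QR$,
the submodule being $Q_1R/QR\simeq R/Q_2R$ and the quotient $R/Q_1R$.
The second part follows by decomposing $R/QR$ into the kernels of the central elements $P_1(X^m)$ and $P_2(X^m)$.

The differential of the multiplication map is $(A,B)\mapsto AQ_2+Q_1B$, where $\deg A<\deg Q_1$ and $\deg B<\deg Q_2$.
The map $(A,B)\mapsto A+Q_1B$ is unipotent in the monomial bases. This gives the last part.
\end{proof}

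A \emph{polygon} is a sequence of pairs of integers $(k_1,j_1),\dots,(k_l,j_l)$ with $k_i\ge1$ and
\[
j_1/k_1>\dots>j_l/k_l.
\]
Its endpoint is $(\sum k_i,\sum j_i)$. We call it \emph{non-negative} if $j_l\ge0$.
There are finitely many non-negative polygons with a given endpoint.

\begin{corollary} \label{cor: newton}
Every monic $Q$ with $a_0\ne0$ can be written uniquely as $Q_1\cdots Q_l$ with $Q_i\in\QQ_{k_i,j_i}$, for a unique polygon.
Its coefficients lie in $\OO$ if and only if the polygon is non-negative. On the set of $Q$ with a given polygon,
\[
dQ=q_D^{-\sum_{i<i'}k_ij_{i'}}\ dQ_1\cdots dQ_l.
\]
\end{corollary}

\begin{proof}
For the first two statements, factor $P_Q$ according to the absolute values of its roots and apply Lemma \ref{lem: fact}.
Let $c$ be the absolute value of the roots of $Q_1$. For $i>1$ the roots of $Q_i$ are larger, so $\|Q_i-Q_i(0)\|_c<\abs{Q_i(0)}$.
Therefore, right multiplication by $Q_iQ_i(0)^{-1}$ is an isometry of $R/Q_1R$, and right multiplication by $Q_i$
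scales the Haar measure by $q_D^{-k_1j_i}$. Now use induction on $l$.
\end{proof}

Next we thicken the set of companion matrices to an open set.
Let $\Omega$ be the set of $g\in M_k(\OO)$ such that the vectors $(g\theta)^ie_1$, $0\le i<k$, form a basis of $\OO^k$.
It is open and compact. Let $H\subset\Omega$ be the set of matrices with ones on the subdiagonal and zeros below it.
Let $\MM$ be the stabilizer of $e_1$ in $\GL_k(\OO)$ and $U_0\subset\MM$ the upper unitriangular subgroup.
Let $V$ be the unipotent radical of the standard parabolic subgroup of type $(1,k-1)$ and $V_0=V\cap U_0$.
Thus $\MM=V_0\rtimes\GL_{k-1}(\OO)$.
Finally, let $z(b)=\diag(b,1,\dots,1)$ and let $s$ be the permutation matrix with $se_i=e_{i+1}$ (indices modulo $k$).
We identify monic polynomials over $\OO$ with $\OO^k$.

\begin{lemma} \label{lem: coord}
The map $(y,Q)\mapsto yC_Q\theta(y)^{-1}$ defines bijections $\MM\times\OO^k\rightarrow\Omega$ and $U_0\times\OO^k\rightarrow H$.
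The map $(u',b,u)\mapsto u'z(b)su$ is a bijection $V_0\times\OO\times U_0\rightarrow H$.
All three preserve the normalized Haar measures. The two parametrizations of $H$ are related by $b=-a_0$.
\end{lemma}

\begin{proof}
In the first two cases, $y$ is recovered from $g$ as the matrix with columns $(g\theta)^ie_1$. It lies in $U_0$ if $g\in H$.
In the third case, the first $k-1$ rows of $u$ are the last $k-1$ rows of $g$, and the first row of $g$ is uniquely the sum of
a left linear combination of these rows and a vector $(0,\dots,0,b)$.
The same arguments apply modulo every power of the maximal ideal of $\OO$, so the maps preserve the measures.

For $g\in H$ there is a unique vector $x$ with last coordinate $1$ such that $gx\in e_1\OO$.
The vector $gx$ does not change if $g$ is multiplied on either side by $U_0$.
It equals $e_1b$ for $g=z(b)s$ and $-e_1a_0$ for $g=C_Q$.
\end{proof}

\section{A vanishing result} \label{sec: van}

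Fix an irreducible unitary representation $\pi$ of $D^*$.
Let $\rho$ be a smooth representation of $G_k\rtimes\langle\theta\rangle$ which is irreducible on $G_k$.
Its character $\Theta_\rho$ on $G_k\theta$ is a locally integrable function, by Harish-Chandra and, in case (B), by Clozel \cite{Clo87}.
Define elements of $\End(\pi)$ by
\begin{gather*}
E_{k,j}(\rho)=\int_{\QQ_{k,j}}\Theta_\rho(\varphi_Q)\,\pi(a(Q))^{-1}\ dQ,\\
L_{k,j}(\rho)=\int_{Q\in\OO^k,\ v(a_0)=j}\Theta_\rho(\varphi_Q)\,\pi(a(Q))^{-1}\ dQ.
\end{gather*}
For $j\ge0$ both integrals converge absolutely, by Lemma \ref{lem: coord} and Fubini's theorem.
Replacing $Q$ by $\varpi^kQ(X/\varpi)$ multiplies $\varphi_Q$ by $\varpi$, up to conjugation. Thus $E_{k,j}$ converges for all $j$ and
\begin{equation} \label{eq: period}
E_{k,j+kn}(\rho)=q_D^{-nk(k+1)/2}\omega_\rho(\varpi)\omega_\pi(\varpi)^{-k}E_{k,j}(\rho).
\end{equation}

All Jacquet modules below are unnormalized. We use Casselman's theorem \cite[Theorem 5.2]{Cas77} in the following form
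(see \cite{Rog88,Lem} for the twisted case).
Let $MU$ be a standard parabolic subgroup and let $\varphi\in M\theta$ be a regular element such that conjugation by $\varphi$ contracts $U$.
Then $\Theta_\rho(\varphi)=\Theta_{\rho_U}(\varphi)$.
This applies to $\varphi_{Q_1}\oplus\dots\oplus\varphi_{Q_l}$ for almost all $Q_i$ as in Corollary \ref{cor: newton}. Hence,
\begin{equation} \label{eq: HN}
L_{k,j}(\rho)=\sum q_D^{-\sum_{i<i'}k_ij_{i'}}\int_{\prod\QQ_{k_i,j_i}}
\Theta_{\rho_U}(\oplus_i\varphi_{Q_i})\,\pi(a(Q_l))^{-1}\cdots\pi(a(Q_1))^{-1}\prod_i dQ_i.
\end{equation}
The sum is over the non-negative polygons with endpoint $(k,j)$, and $MU$ is of type $(k_1,\dots,k_l)$.
The term with $l=1$ is $E_{k,j}(\rho)$.

The main point is that for large $j$ the left-hand side has a much simpler description.
Let $\rho_V[\pi]$ be the part of $\rho_V$ on which $\OO^*$, embedded by $z$, acts through constituents of $\pi$.

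\begin{lemma} \label{lem: asym}
Fix $j\ge0$. For all large $i$, each matrix entry of
\[
q_D^{in}\omega_\pi(\varpi)^iL_{k,j+in}(\rho)
\]
is given by a fixed finite sum of expressions $\lambda(\rho_V(z(\varpi))^iw)$, where $w\in\rho_V[\pi]$ and $\lambda$ is a linear form on $\rho_V$.
\end{lemma}

\begin{proof}
Let $\psi(b)$ be a matrix entry of $\pi((-1)^{k-1}b)^{-1}$.
Regard $b=-a_0$ as a function on $\Omega$ by means of Lemma \ref{lem: coord}, and set
\[
T_j=\int_{g\in\Omega,\ v(b(g))=j}\psi(b(g))\rho(g\theta)\ dg,
\]
where $dg$ is the normalized measure of $\Omega$.
This is the operator defined by a locally constant, compactly supported function on $G_k\theta$.
Hence it has finite rank, and its trace is the corresponding entry of $L_{k,j}(\rho)$.

By Lemma \ref{lem: coord}, the measure on $\Omega\theta$ is obtained by averaging the measure on $H\theta$ under conjugation by $\GL_{k-1}(\OO)$.
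This group normalizes $V_0$ and commutes with $z(b)$. Using the last parametrization of $H$ we get
\[
T_j=\pr\circ\Big(\int_{v(b)=j}\psi(b)\rho(z(b))\ db\Big)\circ S,\qquad
S=\int_{\GL_{k-1}(\OO)}\int_{U_0}\rho(ysu\theta y^{-1})\ du\ dy,
\]
where $\pr$ is the projection onto the $V_0$-fixed vectors.
Since $\pr$ commutes with $z(\OO^*)$, the image of $T_j$ lies in the part of $\rho$ on which $\OO^*$ acts through constituents of $\pi$.
Since $z(\varpi)V_0z(\varpi)^{-1}\subset V_0$, the substitution $b\mapsto\varpi^ib$ gives
\[
q_D^{in}\omega_\pi(\varpi)^iT_{j+in}=\pr\circ\rho(z(\varpi))^i\circ T_j,\qquad i\ge0.
\]
The trace of the right-hand side is a fixed finite sum of matrix coefficients $\langle\rho(z(\varpi))^iw,w^\vee\rangle$,
with $w$ in the image of $T_j$ and $w^\vee$ smooth.
For large $i$ such a coefficient equals the canonical pairing of the images of $\rho(z(\varpi))^iw$ and $w^\vee$
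in the Jacquet modules \cite[\S4]{Cas95}. This proves the lemma.
\end{proof}

\begin{proposition} \label{prop: van}
Suppose that the cuspidal support of $\rho$ contains no unramified twist of $\pi$. Then $E_{k,j}(\rho)=0$ for all $j$.
\end{proposition}

\begin{proof}
We use induction on $k$. On $M\theta$, the character of $\rho_U$ is a linear combination of products
$\Theta_{\rho_1}\cdots\Theta_{\rho_l}$, where each $\rho_i$ satisfies the hypothesis of the proposition.
So all terms of \eqref{eq: HN} with $l>1$ vanish, and $E_{k,j}(\rho)=L_{k,j}(\rho)$ for $j\ge0$.
Two irreducible representations of $D^*$ with a common constituent on $\OO^*$ are unramified twists of each other.
Hence $\rho_V[\pi]=0$, and Lemma \ref{lem: asym} shows that $L_{k,j}(\rho)=0$ for large $j$.
We conclude by \eqref{eq: period}.
\end{proof}

\section{Speh representations} \label{sec: speh}

In this section and the next we are in case (A). Let $\nu=\abs{\Nrd}$.
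We recall some facts from \cite{DKV,Tad,Aub}. The normalized induced representation
\[
\pi\nu^{-r(k-1)/2}\times\pi\nu^{-r(k-3)/2}\times\dots\times\pi\nu^{r(k-1)/2}
\]
of $G_k$ has a unique irreducible subrepresentation $u_k$ and a unique irreducible quotient $\St_k(\pi)$.
The latter is square-integrable and corresponds to $\pi^{[k]}$ under the Jacquet--Langlands correspondence.
On regular elliptic elements, $\Theta_{u_k}=(-1)^{k-1}\Theta_{\St_k(\pi)}$.
The unnormalized Jacquet module of $u_k$ of type $(k_1,\dots,k_l)$ is
\begin{equation} \label{eq: jac}
\bigotimes_iu_{k_i}\nu^{\frac{n-r}2\left(\sum_{i'>i}k_{i'}-\sum_{i'<i}k_{i'}\right)}.
\end{equation}
We also recall from \cite[\S4]{Lap} that
\begin{equation} \label{eq: orth}
\Av_{v(a)=j}\abs{\chi_\pi(a)}^2=\begin{cases}t&\text{if }t\mid j,\\0&\text{otherwise,}\end{cases}
\end{equation}
and that $\chi_\pi$ and $\chi_{\pi'}$ are orthogonal on $\{v(a)=j\}$ unless $\pi'$ is an unramified twist of $\pi$.

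Since $\sum_{i=1}^k\lceil ij/k\rceil=\frac12(j(k+1)+k-\gcd(j,k))$, we have
\begin{equation} \label{eq: vol}
\vol(\QQ_{k,j})=(1-q^{-n})q^{-\frac n2(j(k+1)+k-\gcd(j,k))}.
\end{equation}

\begin{proposition} \label{prop: speh}
If $t\nmid j$, then $E_{k,j}(u_k)=0$. If $t\mid j$, then
\[
\Av_{Q\in\QQ_{k,j}}\Theta_{u_k}(C_Q)\overline{\chi_\pi(a(Q))}=
t\,q^{-\frac{k-1}2\sw(\pi)-\frac n2(\gcd(j,k)-1)+\frac{rt}2(\gcd(j/t,k)-1)}.
\]
\end{proposition}

\begin{proof}
Conjugating the coefficients of $Q$ by $D^*$ shows that $E_{k,j}(u_k)$ and $L_{k,j}(u_k)$ commute with $\pi$, so they are scalars. Put
\[
c_{k,j}=q^{nj(k+1)/2}E_{k,j}(u_k),\qquad \ell_{k,j}=q^{nj(k+1)/2}L_{k,j}(u_k).
\]
By \eqref{eq: period},
\begin{equation} \label{eq: c1}
c_{k,j+kn}=c_{k,j}.
\end{equation}
We have $\nu(C_{Q_i})=q^{-j_i}$ on $\QQ_{k_i,j_i}$, and $j(k+1)-\sum j_i(k_i+1)=\sum_{i\ne i'}j_ik_{i'}$.
Thus \eqref{eq: HN} and \eqref{eq: jac} give
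\begin{equation} \label{eq: c2}
\ell_{k,j}=\sum q^{\frac r2\sum_{i<i'}(j_ik_{i'}-j_{i'}k_i)}\prod_ic_{k_i,j_i},
\end{equation}
the sum being over the non-negative polygons with endpoint $(k,j)$.
By \eqref{eq: jac} again, $z(\varpi)$ acts on $(u_k)_V$ by the scalar $\omega_\pi(\varpi)q^{-n(n-r)(k-1)/2}$.
Lemma \ref{lem: asym} therefore yields
\begin{equation} \label{eq: c3}
\ell_{k,j+n}=q^{nr(k-1)/2}\ell_{k,j}\qquad\text{for all large }j.
\end{equation}

These three relations determine the numbers $c_{k,j}$ from the numbers $c_{1,j}$.
Indeed, suppose that two solutions agree in all degrees less than $k$, where $k\ge2$.
By \eqref{eq: c2}, the difference of their $c_{k,j}$ equals the difference of their $\ell_{k,j}$ for $j\ge0$.
This difference is periodic by \eqref{eq: c1} and satisfies \eqref{eq: c3}. As $q^{nr(k-1)/2}>1$, it is zero.

To find the solution, let $F_1$ be a $p$-adic field whose residue field has $y=q^{rt}$ elements.
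Apply the above with $F_1$ in place of both $F$ and $D$, and with the trivial character in place of $\pi$.
In this case $n=r=1$ and $u_k$ is trivial, so by \eqref{eq: vol} the numbers in question are
\[
c'_{k,j}=(1-y^{-1})y^{-(k-\gcd(j,k))/2}.
\]
They satisfy \eqref{eq: c1}--\eqref{eq: c3} with $(y,1,1)$ in place of $(q,n,r)$.
Since $t\mid n$, it follows that for any constant $\alpha$ the numbers
\[
\begin{cases}\alpha^kc'_{k,j/t}&\text{if }t\mid j,\\0&\text{otherwise}\end{cases}
\]
satisfy \eqref{eq: c1}--\eqref{eq: c3} as they stand.
By \eqref{eq: orth}, $c_{1,j}$ equals $(1-q^{-n})t/d_\pi$ if $t\mid j$ and vanishes otherwise.
So the displayed numbers are the $c_{k,j}$ if we take
\[
\alpha=\frac{t(1-q^{-n})}{d_\pi(1-q^{-rt})}=q^{(rt-n-\sw(\pi))/2},
\]
where the second equality is \eqref{eq: dim}.
For $t\mid j$, the average in the proposition is
\[
\frac{d_\pi E_{k,j}(u_k)}{\vol(\QQ_{k,j})}=t\,\alpha^{k-1}q^{\frac n2(k-\gcd(j,k))-\frac{rt}2(k-\gcd(j/t,k))}.
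\]
It remains to substitute the value of $\alpha$.
\end{proof}

\section{Transfer to the division algebra} \label{sec: transfer}

Let $\CC_j$ be the compact set of polynomials $P_x$ with $x\in D'$, $v(x)=j$.
It consists of the monic polynomials of degree $N$ which are powers of an irreducible polynomial and whose constant term has valuation $j$.
Let $dx$ be the image on $\CC_j$ of the normalized Haar measure of $\{v(x)=j\}$.
By the Skolem--Noether theorem, the irreducible characters of $D'^*$ are continuous functions on $\CC_j$.
They span a dense subspace, by the Peter--Weyl theorem for $D'^*/\varpi^{\Z}$.
Thus a measure on $\CC_j$ is determined by its integrals against them.

Let $\mu$ be the image under $Q\mapsto P_Q$ of the measure $\chi_\pi(a(Q))\,dQ/\vol(\QQ_{k,j})$ on $\QQ_{k,j}$.

\begin{lemma} \label{lem: ell}
Suppose that $t\mid j$ and that $j/t$ is prime to $k$. Then $\mu$ is carried by the irreducible polynomials.
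\end{lemma}

\begin{proof}
The polynomials $Q$ for which $P_Q$ has a multiple root form a null set.
So it suffices to show that $\mu$ vanishes near any separable $P_Q=P_1P_2$ with $P_1,P_2\ne1$.
By Lemma \ref{lem: fact}, $Q=Q_1Q_2$ with $Q_i\in\QQ_{k_i,j_i}$ and $j_i=jk_i/k$.
Since $0<k_1<k$, the hypothesis implies that $t\nmid j_1$.

Over $\bar F$ the ring $R$ becomes $M_n(\bar F[X])$, and $R/Q_1R$ becomes a sum of copies of $\bar F^n$ indexed by the roots $\beta$ of $P_1$.
The polynomial $Q_2$ acts on them by the matrices $Q_2(\beta)$.
Hence the Jacobian of the multiplication map is the resultant $\pm\Res(P_1,P_2)$.
Let $W_i$ be small compact open sets of monic polynomials near $P_i$. By Lemma \ref{lem: fact}, $\mu(W_1W_2)$ is a multiple of $\tr(I_1I_2)$, where
\[
I_i=\int_{P_{Q_i}\in W_i}\pi(a(Q_i))\ dQ_i.
\]
The operator $I_1$ commutes with $\pi$, so it is a scalar. Its trace is zero, because $\chi_\pi$ vanishes in valuation $j_1$ by \eqref{eq: orth}.
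Thus $\mu(W_1W_2)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $j$ be as in the first part. By Lemma \ref{lem: ell}, $\mu$ is a measure on $\CC_j$. We have to show that
\begin{equation} \label{eq: meas}
\mu=q^{-\frac{k-1}2\sw(\pi)-\frac n2(\gcd(j,k)-1)}\chi_\Pi\ dx.
\end{equation}
Let $\Pi'\in\widehat{D'^*}$ and let $\rho$ be the corresponding square-integrable representation of $G_k$.
When $P_Q$ is separable, $\Theta_\rho(C_Q)$ depends only on $P_Q$. When $P_Q$ is irreducible, it equals $(-1)^{k-1}\chi_{\Pi'}(P_Q)$.
Therefore, by Lemma \ref{lem: ell},
\[
\int\overline{\chi_{\Pi'}}\ d\mu=(-1)^{k-1}\,\overline{\tr E_{k,j}(\rho)}\,/\vol(\QQ_{k,j}).
\]
Suppose that $\Pi'$ is not an unramified twist of $\Pi$.
By the classification of the square-integrable representations of $G_k$ \cite{DKV}, the cuspidal support of $\rho$ contains no unramified twist of $\pi$.
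By Proposition \ref{prop: van} and orthogonality, both sides of \eqref{eq: meas} annihilate $\overline{\chi_{\Pi'}}$.

An unramified twist multiplies a character by a constant on $\CC_j$, so it remains to consider $\Pi'=\Pi$.
Here we may replace $(-1)^{k-1}\Theta_\rho$ by $\Theta_{u_k}$, again by Lemma \ref{lem: ell}.
Since $t(\Pi)=t$, Proposition \ref{prop: speh} and \eqref{eq: orth} show that both sides of \eqref{eq: meas}
have the same integral against $\overline{\chi_\Pi}$. This proves \eqref{eq: main}.

Now let $j$ be prime to $k$. Then \eqref{eq: main} holds for every $\pi$, since both sides vanish if $t\nmid j$.
The characteristic polynomial map on $G_k$ is submersive at regular elements.
Moreover, $(y,Q)\mapsto yC_Qy^{-1}$, with $y$ in the stabilizer of $e_1$, is an open embedding.
Hence $Q\mapsto P_Q$ is submersive over the separable polynomials. It is also proper, by Lemma \ref{lem: fact}.
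So near $P_x$ both sides of \eqref{eq: meas} have continuous densities, and the density of $\mu$ is an integral over the fiber.
For the trivial representation, \eqref{eq: meas} says that the volume of the fiber is the density of $dx$, which is positive.
Dividing one identity by the other gives \eqref{eq: point}.

By Lemma \ref{lem: fact} and the coprimality of $j$ and $k$, we have $P_Q\in\CC_j$ for all $Q\in\QQ_{k,j}$.
For $\Pi'\in\widehat{D'^*}$ define a continuous class function on $\{v(a)=j\}$ by
\[
h_{\Pi'}(a)=\Av_{Q\in\QQ_{k,j}:\ a(Q)=a}\chi_{\Pi'}(P_Q).
\]
Applying \eqref{eq: main} to any $\pi'\in\widehat{D^*}$ with $\phi=\overline{\chi_{\Pi'}}$, we get
\begin{equation} \label{eq: adj}
\Av_{v(a)=j}h_{\Pi'}(a)\overline{\chi_{\pi'}(a)}=q^{-\frac{k-1}2\sw(\pi')}\Av_{v(x)=j}\chi_{\Pi'}(x)\overline{\chi_{\pi'^{[k]}}(x)}.
\end{equation}
The map $\pi'\mapsto\pi'^{[k]}$ is injective and commutes with twisting.
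So for $\Pi'=\Pi$ the average on the right equals the average of $\chi_\pi\overline{\chi_{\pi'}}$ over $\{v(a)=j\}$,
and it vanishes unless $\sw(\pi')=\sw(\pi)$. This gives \eqref{eq: inv}.
\end{proof}

We obtain a characterization of the invariant $r$ in terms of character values.

\begin{corollary} \label{cor: r}
Let $\Pi'\in\widehat{D'^*}$ and let $j$ be prime to $k$ and divisible by $t(\Pi')$.
Then $k$ divides $r(\Pi')$ if and only if $h_{\Pi'}$ is not identically zero.
\end{corollary}

\begin{proof}
The integer $k$ divides $r(\Pi')$ if and only if $\Pi'$ is of the form $\pi^{[k]}$. Now use \eqref{eq: adj} and \eqref{eq: orth}.
\end{proof}

\begin{remark} \label{rem: all}
Let $\chi_1$ be the restriction of $\chi_\Pi$ to $\{v(x)=t\}$, which is given by \eqref{eq: main}.
Normalize the Haar measure of $D'^*$ so that the units have volume one.
By Schur's lemma and \eqref{eq: orth}, $\chi_1*\chi_\Pi=(t/d_\Pi)\chi_\Pi$. Hence
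\[
\chi_\Pi(x)=(d_\Pi/t)^{i-1}\chi_1^{*i}(x)\qquad\text{if }v(x)=it,\ i\ge1.
\]
The dimension $d_\Pi$ is given by \eqref{eq: dim}, with $r(\Pi)=kr$ and $\sw(\Pi)=k^2\sw(\pi)$.
Together with $\omega_\Pi=\omega_\pi^k$, this gives $\chi_\Pi$ on the whole group.
\end{remark}

\section{Traces of Frobenius elements} \label{sec: frob}

Let $K,\theta,\xi,\eta,\sigma,\pi$ be as in Theorem \ref{thm: rec} and let $\Pi=\pi^{[k]}$.
The conjugates $\xi\eta^i$ of $\xi$ are distinct on $\OO_K^*$. Hence $\sigma$ is irreducible on the inertia group, and $t(\Pi)=1$.

We apply \S\ref{sec: poly} and \S\ref{sec: van} in case (B), to the field $K$ and to polynomials of degree $N$.
For $Q\in\QQ_{N,1}$ we have $a(Q)=\det C_Q$, and $P_Q$ lies in the set $\CC_1$ of Eisenstein polynomials over $F$.
For a unitary character $\zeta$ of $K^*$ let $\mu_\zeta$ be the image on $\CC_1$ of $\zeta(a(Q))\,dQ/\vol(\QQ_{N,1})$.

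\begin{lemma} \label{lem: twist}
There is a constant $c$ such that $\mu_\xi=c\chi_\Pi\,dx$.
Moreover, $\mu_1=\sum_\kappa\kappa(\Nrd x)\,dx$, where $\kappa$ runs over the characters of $F^*/N_{K/F}K^*$.
\end{lemma}

\begin{proof}
Let $\Pi'\in\widehat{D'^*}$. Write $\JL(\Pi')=\delta(\tau',r')$ and let $\sigma'$ be the parameter of $\tau'$.
Let $\rho$ be the base change of $\JL(\Pi')$ to $\GL_N(K)$.
By \cite[Chapter 1, Theorem 6.2]{AC}, $\rho$ extends to $\GL_N(K)\rtimes\langle\theta\rangle$ in such a way that
\[
\Theta_\rho(\varphi_Q)=(-1)^{N-1}\chi_{\Pi'}(P_Q),\qquad Q\in\QQ_{N,1}.
\]
Base change corresponds to restriction of parameters \cite{Hen}.
By Proposition \ref{prop: van}, $\int\overline{\chi_{\Pi'}}\,d\mu_\zeta$ therefore vanishes unless $\sigma'|_{W_K}$ contains an unramified twist of $\zeta$.
For $\zeta=\xi$ this condition means that $\Pi'$ is an unramified twist of $\Pi$.
For $\zeta=1$ it means that $\Pi'$ is an unramified twist of some $\kappa\circ\Nrd$.
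Finally, the characters $\kappa\circ\Nrd$ are orthonormal on $\CC_1$ and equal to $1$ on the support of $\mu_1$.
\end{proof}

Let $M/K$ be the cyclic extension attached to $\eta$.

\begin{lemma} \label{lem: const}
Let $L\supset M$ be totally ramified of degree $N$ over $F$ and let $x$ be a uniformizer of $L$.
The set of $Q'\in\QQ_{N,1}$ with $P_{Q'}=P_x$ is non-empty, and on it
\[
\xi(a(Q'))=\xi\big((-1)^{N-k}N_{L/K}x\big).
\]
\end{lemma}

\begin{proof}
Let $P_1$ be the minimal polynomial of $x$ over $K$ and put $Q=P_1(X^n)\in\QQ_{N,1}$, $\varphi=\varphi_Q$.
Then $P_Q=\prod_i\theta^i(P_1)=P_x$ and $a(Q)=(-1)^{N-k}N_{L/K}x$.
In particular $\eta(\det C_Q)=1$, since $L\supset M$ and $\eta(-1)=1$.

Suppose that $P_{Q'}=P_x$. By \cite[Chapter 1, Lemma 1.1]{AC} there is $y\in\GL_N(K)$ with $C_{Q'}=y^{-1}C_Q\theta(y)$. Thus,
\[
\xi(a(Q'))=\xi(a(Q))\eta(\det y).
\]
For $e\in K^N$ put $W(e)=\det(e,\varphi e,\dots,\varphi^{N-1}e)$. Then $\det y=W(ye_1)$, so it suffices to show that $\eta(W(e))=1$ for all $e\ne0$.

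We have $W(\varphi e)=\det(C_Q)\theta(W(e))$, so we may replace $e$ by $\varphi^ie$ for any $i\in\Z$.
As $Q$ is Eisenstein, we may then assume that $e\in\OO_K^N$ and that the first coordinate of $e$ is a unit.
Since $\theta$ acts trivially on $\OO_K/\mathfrak a$,
\[
W(e)\equiv\det(e,C_Qe,\dots,C_Q^{N-1}e)\pmod{\mathfrak a}.
\]
Now $C_Q$ is also the matrix of multiplication by $x^{1/n}$ on the field $L'=L(x^{1/n})$, in the $K$-basis formed by the powers of $x^{1/n}$.
In this basis $e$ is a unit of $L'$, and the last determinant is $N_{L'/K}(e)$.
The character $\eta$ is trivial on this norm, because $L'\supset M$, and it is trivial on $1+\mathfrak a$. Hence $\eta(W(e))=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rec}]
We have $\sigma\otimes\sigma^\vee=\bigoplus_{i=0}^{n-1}\Ind_{W_K}^{W_F}\eta^i$.
As $\eta$ is $\theta$-invariant, this is a sum of characters $\kappa$ of $W_F$.
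Each of them satisfies $\sigma\otimes\kappa\simeq\sigma$, and hence $\Pi\otimes(\kappa\circ\Nrd)\simeq\Pi$.
Their common kernel is $W_M$, the group of elements acting in $\sigma$ by scalars.

If $w\notin W_M$, then $\kappa(\Nrd x)=\kappa(w)\ne1$ for some such $\kappa$, and both sides of \eqref{eq: rec} vanish.

If $w\in W_M$, then $L\supset M$, because $W_L$ is generated by $w$ and the inertia group of $L$.
In this case $\tr\sigma(w)=n\,\xi(N_{L/K}x)$.
By Krasner's lemma, the polynomials in $\CC_1$ which define a field containing $M$ form an open set $Z$.
By Lemma \ref{lem: const}, on the preimage of $Z$ the function $\xi(a(Q))$ factors through a function $\Phi$ on $Z$,
which is continuous since $\QQ_{N,1}$ is compact.
Thus $\mu_\xi=\Phi\mu_1$ on $Z$. By Lemma \ref{lem: twist} we have $\mu_1=n\,dx$ on $Z$, and so $c\chi_\Pi=n\Phi$ there. In other words,
\[
c\,\chi_\Pi(x)=\xi(-1)^{N-k}\tr\sigma(w).
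\]
The right-hand side is non-zero, so $c\ne0$, and we take $C=\xi(-1)^{N-k}c^{-1}$.
\end{proof}

\begin{remark} \label{rem: prim}
Let $\sigma$ be unitary and irreducible of dimension $p$, and suppose that its projective image is the Galois group of a totally ramified
extension $M/F$ of type $(\Z/p\Z)^2$.
Among the subfields of degree $p$ choose $K$ with the largest ramification break $b$, so that $\mathfrak a=\mathfrak p_K^{b+1}$.
Then $\sigma$ is induced from a character $\xi$ of $K^*$, the character $\eta$ defines $M/K$, and the break of $M/K$ is at most $b$.
So Theorem \ref{thm: rec} applies to $\sigma$.
By \cite{Koc}, every primitive representation of dimension $p$ is of this kind, up to an unramified twist, over a suitable tame extension of $F$.
This includes the tetrahedral and octahedral representations for $p=2$.
\end{remark}

\end{document}
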